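# Infinite Dynamical Exponent at Disorder-Driven Transitions in the Three-Dimensional Class BDI

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly the dynamical critical exponent $z$ of the three-dimensional (3D) class BDI nodal-line model of Luo, Xu, Ohtsuki and Shindou. At the re-entrant transition out of the topological insulator, we prove that the fraction of states within $E$ of zero energy is $E^{o(1)}$. The density of states, previously reported to be finite, therefore diverges as $|E|^{-1+o(1)}$, and $z=\infty$. This holds for all hopping parameters. We prove the same at the boundary of the Anderson insulator for unidirectional hopping and strong disorder. Inside both insulators we identify the exact Griffiths exponent of the density of states and show that it vanishes at the transition.

*Introduction* — A localization transition has two basic exponents. The exponent $\nu$ governs the divergence of the localization length, and the dynamical exponent $z$ converts lengths into energies. At a 3D critical point the integrated density of states (DOS) scales as $E^{3/z}$, so a finite DOS means $z=3$.

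Luo *et al.* [1] studied a nodal-line model in class BDI numerically. They obtained $\nu=0.80\pm0.02$ at its Anderson transition and a compatible value at the re-entrant transition out of the topological insulator, and they reported a finite DOS at both. Later work found $\nu\approx1.1$ without weak topology [2,3]. With weak topology, Xiao *et al.* [3] found exponent $0.82$ in the transverse directions and $1$ along the topological axis. They proposed an intermediate quasi-localized phase, whose status is still discussed [4,5]. A singular DOS is known for critical chiral chains [6]. Griffiths power laws were predicted for chiral insulators [7], and negative powers have been seen numerically [8,9]. We know of no exact determination of $z$ at a 3D chiral transition.

In this paper, we prove that $z=\infty$ at the boundaries of the two insulators (Table I). The two transitions thus share an exact critical exponent, and neither is governed by a fixed point with power-law dynamical scaling. All results are analytical, and complete proofs are in the supplemental materials.

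| phase boundary | parameters covered | DOS in Ref. [1] | this work |
|---|---|---|---|
| topological insulator (TI) | all | finite | $\lvert E\rvert^{-1+o(1)}$, $z=\infty$ |
| Anderson insulator (AI) | $t_\parallel=\pm t'_\parallel$, strong disorder | finite (at other hoppings) | $\lvert E\rvert^{-1+o(1)}$, $z=\infty$ |

TABLE I. Critical behavior of the DOS in the 3D class BDI model.

*3D class BDI* — We consider the model of Ref. [1],

$$H=\big[\Delta+\varepsilon_{\mathbf i}+2t_\perp(\cos k_x+\cos k_y)+2t'_\parallel\cos k_z\big]\sigma_3+2t_\parallel\sin k_z\,\sigma_2 ,$$

with $t_\perp\ne0$ and independent $\varepsilon_{\mathbf i}$ uniform in $[-W/2,W/2]$. In the eigenbasis of $\sigma_1$, $H$ is off-diagonal with blocks $h$ and $h^{\rm T}$. The block $h$ is a Hatano–Nelson operator [10] with interlayer hoppings $t_\pm=t'_\parallel\pm t_\parallel$. By reflection we assume $|t_+|\ge|t_-|$ and $t_+\neq0$. After division by $-t_+$,

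$$(h\psi)_n=A_n\psi_n-\psi_{n+1}-b\,\psi_{n-1},\qquad A_n=v_n+\kappa\mathcal A. \tag{1}$$

Here $n$ labels the $xy$ layers, $\mathcal A$ is the adjacency matrix of $\mathbb Z^2$, $b=t_-/t_+$ and $\kappa=-t_\perp/t_+$. The site variables $v$ are uniform in $[\bar v-w,\bar v+w]$, with $\bar v=-\Delta/t_+$ and $w=W/(2|t_+|)$.

We define a zero-energy propagator $Z(u\to r)$ from a site $u=(x,n)$ to a site $r=(y,m)$, $m>n$, in two cases.

- **Case TI** (any parameters). $Z(u\to\cdot)$ solves $\psi_{j+1}=A_j\psi_j-b\psi_{j-1}$ with $\psi_n=0$ and $\psi_{n+1}=\delta_x$.
- **Case AI** ($b=0$, $|\Delta|\le W/4$, and $|t_\perp|/W$ below a small absolute constant). We reflect the layer index, so that $h\psi=0$ reads $\psi_j=A_j^{-1}\psi_{j-1}$. We set $Z(u\to r)=[A_{m-1}^{-1}\cdots A_{n+1}^{-1}](y,x)$.

Case AI belongs to the unidirectional family $t_\parallel=t'_\parallel$ of Ref. [3]. With $o$ the origin and $Z_n(y)=Z(o\to(y,n))$, put

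$$X_n=\ln\max_y|Z_n(y)|,\qquad \gamma=\lim_{n\to\infty}\frac{\mathbb EX_n}{n},\qquad p=\sup\Big\{s>0:\ \sup_r\mathbb E|Z(o\to r)|^s<\infty\Big\}, \tag{2}$$

with $p=0$ if the set is empty.

We show below that $\gamma$ is the Lyapunov exponent measured by the transfer-matrix method. For $\gamma<0$, fractional moments of the zero-energy Green function decay exponentially. By the relation between Lyapunov exponents and winding numbers [3], this region is the topological insulator in case TI and the Anderson insulator in case AI. The phase boundary is $\gamma=0$.

*Critical exponent* — Let $\mathcal N(E)$ be the fraction of eigenvalues of $H$ in $[-E,E]$ in the thermodynamic limit.

**Theorem.** *In both cases $\gamma$ exists and is continuous in the parameters. It is the $L\to\infty$ limit of the largest Lyapunov exponent $\gamma_L$ of the same recursion on an $L\times L$ periodic bar. Moreover:*

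1. *If $\gamma=0$, then $\displaystyle\lim_{E\downarrow0}\ln\mathcal N(E)/\ln E=0$.*
2. *If $\gamma<0$, then $p>0$. If also $p<\infty$, then $\displaystyle\lim_{E\downarrow0}\ln\mathcal N(E)/\ln E=p$.*
3. *$p\to0$ as the parameters approach any point with $\gamma=0$.*

Thus $z=3/p$ in the insulator, and $z=\infty$ at the transition. Anisotropic scaling would only replace the number 3 by another finite number. Next to the transition there is a region with $p<1$, where the DOS already diverges. The singularity is not a flat band, since $\mathcal N(E)\le C/|\ln E|$.

The mechanism is as follows. The propagator is a sum over directed paths with signed weights, as in Refs. [11,12]. Rare regions amplify it by a factor $K$ with probability $K^{-p+o(1)}$. When the amplitude falls again, it leaves a state of energy about $1/K$.

Suppose that $p>0$ at criticality. Since the propagator does not decay, it reaches many sites, each of which can start such an amplification. Counting these chances shows that large amplitudes are more frequent than $K^{-p}$, a contradiction. This counting idea is due to Junk [13] and Junk and Lacoin [14], who used it for positive polymers in weak disorder. Here it is applied at the quenched threshold, and cancellations between paths have to be controlled.

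*Re-entrant insulator-metal transition* — Take the parameters of transition 1 in Ref. [1]: $t'_\parallel=-1$, $t_\parallel=-1/4$, $t_\perp=3/10$ and $\Delta=1/2$. The second moment of $Z$ is exactly solvable. It decays exponentially when

$$\frac{W^2}{15\pi}\Big[\tfrac53\,\mathbf K\big(\tfrac45\big)+\mathbf K\big(\tfrac{12}{25}\big)\Big]<1, \tag{3}$$

where $\mathbf K$ is the complete elliptic integral as a function of the modulus. Equality holds at $W_2\approx3.07$, where $p=2$ exactly and $\gamma<0$. Since $\gamma>0$ for $W>5e/2$, there is a first critical point $W_c>W_2$. The numerical estimate $3.135$ of Ref. [1] lies about 2% above $W_2$.

Between $W_2$ and $W_c$, the exponent $p$ falls from 2 to 0. A kernel-polynomial calculation of finite order smooths the DOS over a fixed energy window, so it returns a finite value even at $W_c$. The theorem does not estimate the energy below which the divergence becomes visible.

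*Summary* — The DOS of the 3D class BDI model diverges as $|E|^{-1+o(1)}$ at the re-entrant transition, and at the Anderson transition in case AI. At both, $z=\infty$.

We have not computed $\nu$ or treated class CI. Transitions 2 and 3 of Ref. [1] were measured at $b\ne0$ and lie outside case AI. If a quasi-localized phase intervenes, the theorem describes its boundary with the insulator, and not a separate transverse transition.

We end with a conjecture. If $X_n$ fluctuates with the Kardar–Parisi–Zhang exponent $\beta\approx0.24$ [15], a scaling estimate gives $\mathcal N(E)\sim|\ln E|^{-(2+\beta)/\beta}$. It also gives a transverse crossover exponent $(1+\beta)/(2-2\beta)\approx0.82$. Neither statement is proved here, and the agreement with the measured $\nu$ may be accidental.

## Supplemental materials

Constants $C,c,\mu>0$ may depend on a moment order $s$ and, locally uniformly, on the model parameters. We write

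$$a_n(s)=\sum_y\mathbb E|Z_n(y)|^s,\qquad \bar a_n=a_n+a_{n+1}.$$

Jensen's inequality gives $\mathbb EX_n\le s^{-1}\ln a_n(s)$. Hence exponential decay of any $a_n(s)$ implies $\gamma<0$.

### A. Zero-energy propagator

In case AI we use the Aizenman–Molchanov theorem [16]. For small $|\kappa|/w$, every $s\in(0,1)$ and every $\Lambda\subset\mathbb Z^2$, the layer operator restricted to $\Lambda$ obeys

$$\mathbb E|A_\Lambda^{-1}(x,y)|^s\le C_sw^{-s}e^{-\mu_s|x-y|}. \tag{S1}$$

The inverse $A^{-1}$ is the limit as $\Lambda\uparrow\mathbb Z^2$.

In case AI we have $p\le1$. Indeed, $A^{-1}(0,0)=1/(v_0-\Sigma_0)$, where $\Sigma_0$ is independent of $v_0$ and $\mathbb E|\Sigma_0|^{1/2}\le C|\kappa|w^{-1/2}$. So $|\Sigma_0|<w/2$ with positive probability. Since $|\bar v|\le w/2$, it follows that $\mathbb E|A^{-1}(0,0)|=\infty$. In this case $a_n(s)$ is used only for $s<1$.

*Composition.* In both cases $Z(u\to r)$ depends only on the layers strictly between $u$ and $r$. It equals $\delta_{xy}$ for adjacent layers, and we set it to zero unless $r$ lies in a later layer. For $r$ beyond layer $k$,

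$$Z(o\to r)=\sum_x\big[Z_{k+1}(x)\,Z((x,k)\to r)-b\,Z_k(x)\,Z((x,k+1)\to r)\big].$$

The two factors in each product are independent. Therefore

$$a_{k+j}(s)\le\bar a_k(s)\max\{a_j(s),a_{j-1}(s)\}\qquad(s\le1). \tag{S2}$$

In particular, $\bar a_k(s)<1$ for one $k$ implies exponential decay.

*Locality.* Let $Z^R$ be the propagator with all layers restricted to the square of half-width $R$ around the starting point. Then

$$\sum_ye^{\mu|y|}\mathbb E|Z_n(y)|^s\le C^n,\qquad \mathbb E|Z_n(y)-Z^R_n(y)|^{1/4}\le C^ne^{-\mu R}. \tag{S3}$$

In case TI this holds because $|Z_n|\le C^n$ and $Z_n$ is supported in $|y|_1<n$. In case AI, the first bound follows by expanding the matrix product and using (S1) in each layer. For the second, replace the factors one at a time. Each difference $A^{-1}-A_R^{-1}$ is a sum over boundary bonds by the resolvent identity, and is bounded by Cauchy–Schwarz and (S1).

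*Absence of cancellations.* Let $\theta=1/12$. For $o,u,r$ in increasing layers, averaging over the layer of $u$ alone gives

$$\mathbb E_{\text{layer of }u}|Z(o\to r)|^{-\theta}\le C_0\,|Z(o\to u)Z(u\to r)|^{-\theta}. \tag{S4}$$

The basic estimate is $\mathbb E|\alpha+\alpha'v|^{-1/2}\le C\max(|\alpha|,|\alpha'|)^{-1/2}$. In case TI, $Z(o\to r)$ is affine in $v_u$ with slope $Z(o\to u)Z(u\to r)$, which proves (S4).

In case AI, $Z(o\to r)=\langle\chi,A^{-1}\phi\rangle$, where $A$ is the layer of $u$, $\phi=Z(o\to\cdot)$ and $\chi=Z(\cdot\to r)$. Let $Q$ consist of $u$ and its four neighbors in the layer. The Schur complement formula gives

$$Z(o\to r)=f_0+\langle\tilde\chi,(A_Q-\Sigma)^{-1}\tilde\phi\rangle=P/D,\qquad D=\det(A_Q-\Sigma).$$

Here $f_0,\tilde\chi,\tilde\phi,\Sigma$ do not depend on the variables in $Q$, and $\Sigma$ is supported on the four neighbors. Also $\tilde\chi(u)=\chi(u)$ and $\tilde\phi(u)=\phi(u)$.

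The polynomial $P$ is affine in each variable. The coefficient of the product of the four neighbor variables is $f_0v_u+\chi(u)\phi(u)$. Five uses of the basic estimate give $\mathbb E_Q|P|^{-1/2}\le C|\chi(u)\phi(u)|^{-1/2}$. Since $|D|\le C(1+\|\Sigma\|)^4$ and $\mathbb E\|\Sigma\|^{1/2}<\infty$, (S4) follows.

The same calculation applies with $Q$ consisting of two adjacent sites $0,e$ and their six neighbors. The leading coefficient of the cofactor is then $\pm\kappa$, so $\mathbb E|A^{-1}(e,0)|^{-\theta}<\infty$. Thus $\mathbb E|Z_2(e)|^{-\theta}<\infty$ in both cases.

Now let $u_0,\dots,u_k$ lie in fixed increasing layers. They may be random, provided they do not depend on the layers of $u_1,\dots,u_{k-1}$. Averaging over those layers, starting from the last, gives

$$\mathbb E\big[|Z(u_0\to u_k)|^{-\theta}\,\big|\,\text{other layers}\big]\le C_0^{k-1}\prod_{j=1}^k|Z(u_{j-1}\to u_j)|^{-\theta}. \tag{S5}$$

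Take $C_0\ge1$, and set $c_0=(2C_0)^{-1/\theta}$ and $C_1=\theta^{-1}\ln C_0$. With conditional probability at least $1/2$,

$$|Z(u_0\to u_k)|\ge c_0^k\prod_j|Z(u_{j-1}\to u_j)|. \tag{S6}$$

A straight chain in (S5) gives $\mathbb Ee^{-\theta X_n}\le C_0^n$. These estimates also hold on periodic bars, uniformly in large $L$.

### B. Lyapunov exponent and phase boundary

**Lemma 1.**

(a) *$\gamma=\sup_n(\mathbb EX_n-C_1)/n$, and $X_n/n\to\gamma$ in $L^1$.*

(b) *For each $\gamma'>\gamma$ there is $s\in(0,1)$ with $a_n(s)\le Ce^{s\gamma'n}$.*

(c) *$\gamma$ is continuous, and $\gamma_L\to\gamma$.*

*Proof.* (a) In (S5), choose each $u_j$ to maximize $|Z(u_{j-1}\to\cdot)|$ in its layer. With $k=2$, Jensen's inequality shows that $\mathbb EX_n-C_1$ is superadditive. This gives the limit and the formula.

With $k$ blocks of a fixed length $j$, we get $X_{kj}\ge\sum_{i\le k}X_j^{(i)}-\xi$. The $X_j^{(i)}$ are independent copies of $X_j$, and $\mathbb Ee^{\theta\xi}\le C_0^k$. A remainder block has bounded expected size. The law of large numbers now gives $\mathbb E(\gamma''-X_n/n)^+\to0$ for all $\gamma''<\gamma$. Together with convergence of the mean, this is $L^1$ convergence.

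(b) We use a block argument of the kind familiar from first-passage percolation [17]. Tile $\mathbb Z^2$ by squares of side $n$, and let $B$ contain the origin. Let $Y(B')$ be the sum of $|Z(u\to r)|$ over $u\in B\times\{0,1\}$ and $r\in B'\times\{n,n+1\}$.

We first show that $\ln Y(B')\le(\gamma+o(1))n$ in probability, for $B'$ a bounded number of squares from $B$. Fix $\delta>0$ and let $j=\lceil\delta n\rceil$. Place $O(\delta^{-2})$ origins in layer $-2j$, so that each $u$ is within transverse $\ell^1$ distance $j$ of one of them, $o_u$. A chain with steps $(0,1)$ and $(e,2)$ in (S5) gives $\mathbb E|Z(o_u\to u)|^{-\theta}\le C^j$.

There are only polynomially many pairs $u,r$. So, by Markov's inequality and (S4), with probability tending to one they all satisfy

$$|Z(o_u\to u)|\ge e^{-Cj},\qquad |Z(o_u\to r)|\ge e^{-j}|Z(o_u\to u)Z(u\to r)|.$$

Part (a), applied to the finitely many origins, gives $\ln Y(B')\le(\gamma+C\delta)n$. This proves the claim.

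Now take $s=\alpha/n$ with $\alpha\ge1$ fixed. If $B'$ is $d$ squares from $B$, then (S3) and Jensen's inequality give $\mathbb EY(B')^s\le(Ce^{-\mu d})^{4\alpha}$. Hence the squares with $d>d_0$ contribute at most $e^{\alpha\gamma}$ in total, with $d_0$ independent of $\alpha$. For the other squares, $Y(B')^s$ is bounded in $L^2$, and the claim applies. Thus

$$\limsup_{n\to\infty}\sum_{B'}\mathbb EY(B')^{\alpha/n}\le\big[(2d_0+1)^2+1\big]e^{\alpha\gamma}<e^{\alpha\gamma'}$$

for large $\alpha$. Fix a large $n$. Composing independent blocks gives $\bar a_{kn}(s)\le Cn^2\big(\sum_{B'}\mathbb EY(B')^s\big)^k$, and (S2) covers the intermediate lengths.

(c) At fixed $n$, the quantities $\mathbb EX_n$ and $a_n(s)$ are continuous in the parameters and are the limits of their values on bars. This follows from (S3) and the moment bounds above. The supremum in (a) then gives lower semicontinuity and $\liminf\gamma_L\ge\gamma$.

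By (b), for $\gamma'>\gamma$ there are $s,k$ with $\bar a_k(s)<\min\{e^{s\gamma'k},e^{s\gamma'(k+1)}\}$. This strict inequality persists for nearby parameters and on wide bars. By (S2), it bounds their Lyapunov exponents by $\gamma'$. ∎

### C. Rare amplifying regions

**Lemma 2.**

(a) *If $0<p<\infty$, then $\mathbb P(\sup_r|Z(o\to r)|\ge K)\le(c_0K)^{-p}$.*

(b) *If $s>p$, then for each $K\ge2$ there is $r$ with $|r|\le C\ln K$ and $\mathbb P(|Z(o\to r)|\ge K)\ge cK^{-s}$.*

(c) *$p$ is upper semicontinuous in the parameters.*

*Proof.* (a) Let $q$ be the probability that $|Z(o\to\cdot)|$ reaches $K$ within $N$ layers. Let $u_1$ be a site in the first layer where this happens, chosen by a fixed rule. Restart from $u_1$ to define $u_2$, and continue. All $k$ stages succeed with probability $q^k$.

The event that a given sequence $u_1,\dots,u_k$ is selected does not depend on the layers of these sites. So (S6) applies and gives

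$$\sum_{n\le kN}a_n(s)\ge\tfrac12q^k(c_0K)^{sk}.$$

For $s<p$, the definition of $p$ and (S3) give $a_n(s)\le Cn^2$. Letting $k\to\infty$, we get $q\le(c_0K)^{-s}$. Now let $N\to\infty$ and $s\uparrow p$.

(b) There are $r_0,K_0$ with

$$\mathbb P(|Z(o\to r_0)|>K_0)>(c_0K_0)^{-s}. \tag{S7}$$

Otherwise all moments of order below $s$ would be bounded. Necessarily $c_0K_0>1$. By (S6),

$$\mathbb P\big(|Z(o\to kr_0)|\ge(c_0K_0)^k\big)\ge\tfrac12(c_0K_0)^{-sk}.$$

Choose $k=\lceil\ln K/\ln(c_0K_0)\rceil$.

(c) The last display shows that (S7) implies $p\le s$. Condition (S7) is open in the parameters. ∎

**Lemma 3.** *If $0<s<p<\infty$, then $\sum_{n\le N}a_n(s)\le N^{3(1-s/p)+o(1)}$.*

*Proof.* By (S3) it suffices to sum over the box $V=\{1\le n\le N,\ |y|\le CN\}$. Let

$$F(t)=\sum_{u\in V}\mathbb P(|Z(o\to u)|\ge t).$$

Put $\alpha=3/(p-s)$, $K=N^{\alpha+6/p}$ and $R=\lceil\ln^2N\rceil$. Fix $\epsilon>0$, and take $r$ from Lemma 2(b) with exponent $p+\epsilon$. Define

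$$B_u=\{|Z^R(u\to u+r)|\ge K/2\}.$$

By (S3), the probability that $Z^R$ and $Z$ differ here by more than 1 is smaller than any power of $1/N$. Hence $\pi_0=\mathbb P(B_u)$ satisfies $cK^{-p-\epsilon}\le\pi_0\le CK^{-p}$. The events $B_u$ are independent when $u$ ranges over a coset of $3R\,\mathbb Z^3$.

Let $S_u$ be the intersection of $B_u$, $\{|Z(o\to u)|\ge t\}$ and $\{|Z(o\to u+r)|\ge c_0^2tK/4\}$. The first two events depend on the layers after and before $u$, respectively. By (S6), for large $N$,

$$\mathbb P(S_u)\ge\tfrac14\pi_0\,\mathbb P(|Z(o\to u)|\ge t).$$

Choose the coset with the largest contribution to $F(t)$. Lemma 2(a) and Bonferroni's inequality give

$$C(tK)^{-p}\ge\mathbb P\Big(\bigcup_uS_u\Big)\ge\frac{\pi_0F(t)}{4(3R)^3}-|V|^2\pi_0^2 .$$

Therefore $F(t)\le CR^3(t^{-p}K^\epsilon+N^6K^{-p})$. Since $\epsilon$ is arbitrary, $F(t)\le N^{o(1)}t^{-p}$ uniformly for $t\le N^\alpha$.

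It remains to integrate $F(t)\,st^{s-1}$. For $t<N^{-3/p}$ use $F\le CN^3$. For $N^{-3/p}\le t\le N^\alpha$ use the bound just proved. For $t>N^\alpha$ use $F\le CN^3t^{-p}$. Each part is at most $N^{3(1-s/p)+o(1)}$. ∎

### D. Vanishing of the Griffiths exponent

**Proposition.** *If $\gamma\ge0$, then $p=0$.*

*Proof.* No $a_n(s)$ decays exponentially. Suppose that $p>0$. For finite $p$, Lemma 3 is contradicted by any bound

$$\sum_{n\le N}a_n(s)\ge c_sN^\eta \tag{S8}$$

that holds for all $s<p$ near $p$, with one fixed $\eta>0$.

*Step 1: $p\le1$.* By (S2), $\bar a_k(s)\ge1$ for every $k$ and every $s<p$. This gives (S8) and settles case AI.

From now on we are in case TI with $p>1$. Lemma 2(a) and $|Z_n|\le C^n$ give

$$a_n(s)\le Cn^3\qquad\text{for every finite }s\le p. \tag{S9}$$

For $p=\infty$, this follows directly from the definition of $p$.

*Step 2: the clean propagator.* Let $Z^0=\mathbb EZ$, which is the propagator with $v=\bar v$. Put $d(\mathbf k)=\bar v+2\kappa(\cos k_x+\cos k_y)$. Let $\zeta_1,\zeta_2$ be the roots of $\zeta^2-d\zeta+b$, with $|\zeta_1|\ge|\zeta_2|$, and let $\lambda=\max_{\mathbf k}|\zeta_1|$. Then

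$$\hat Z^0_{n+1}-\zeta_2\hat Z^0_n=\zeta_1^n,\qquad|\hat Z^0_n|\le n\lambda^{n-1}.$$

By Cauchy–Schwarz, the second relation gives $\|Z_n^0\|_1\le Cn^2\lambda^n$.

As a function of $|d|\le\max|d|$, the modulus $|\zeta_1|$ is either constant, or nondecreasing and smooth near the maximum. Hence $|\zeta_1|\ge\lambda(1-C|\mathbf k-\mathbf k_0|^2)$ near a maximizer $\mathbf k_0$. So $|\zeta_1|^n\ge c\lambda^n$ on an area of order $1/n$. The Hausdorff–Young inequality gives

$$\sum_y\big(|Z^0_n(y)|^s+|Z^0_{n+1}(y)|^s\big)\ge c\lambda^{sn}n^{1-s}\qquad(1<s\le2). \tag{S10}$$

Next, let $\sigma^2=w^2/3$, $q(r)=\mathbb EZ(o\to r)^2$ and $\omega=\sigma^2(Z^0)^2$. The terms of the expansion

$$Z(o\to r)=Z^0(r)+\sum_uZ(o\to u)(v_u-\bar v)Z^0(r-u)$$

are orthogonal. Therefore

$$\sigma^2q=\sum_{k\ge1}\omega^{*k}. \tag{S11}$$

If the total mass $|\omega|$ exceeds 1, the mass of $q$ in the first $N$ layers grows exponentially in $N$.

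*Step 3: $\lambda\ge1$.* If $p<2$, Jensen's inequality and (S10) give (S8) with $\eta=2-p$. If $p\ge2$, then (S10) gives $|\omega|=\infty$, which contradicts (S9). Hence $\lambda<1$.

*Step 4: $1<p\le2$.* Fix $s\in(1,p)$ and $k$. Let $Z'$ be the propagator from $o$ with $v$ replaced by $\bar v$ beyond layer $k$, and let $a'_n$ be its moments. Then

$$Z(o\to r)=Z'(r)+\sum_{u\text{ beyond layer }k}Z'(u)(v_u-\bar v)Z(u\to r).$$

Condition on the first $k$ layers, and reveal the other variables in order of decreasing layer. The summands are then martingale differences $d_i$. The von Bahr–Esseen inequality [18] states that $\mathbb E|\sum d_i|^s\le2\sum\mathbb E|d_i|^s$ for $1\le s\le2$. It gives

$$a_n\le Ca'_n+C\sum_{j>k}a'_ja_{n-j}.$$

For $j>k$ we have $Z'_j=Z^0_{j-k}*Z_{k+1}-bZ^0_{j-k-1}*Z_k$. Young's inequality gives $a'_j\le Ce^{-\mu(j-k)}\bar a_k$.

If $\bar a_k$ were below a constant independent of $k$, the kernel of this renewal inequality would have mass less than one and exponential tails. Then $a_n$ would decay exponentially. Thus $\bar a_k\ge c$ for all $k$, which gives (S8).

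*Step 5: $2<p<4$.* For every $p>2$, (S9) excludes $|\omega|>1$. Since $\lambda<1$, $\omega$ has exponential tails, so $|\omega|<1$ would make $a_n(2)$ decay exponentially. Hence $|\omega|=1$.

By (S11), $\sigma^2q$ is now the Green function of a random walk with step law $\omega$. Its steps have finite variance, positive drift in $n$ and zero transverse mean. Consider the region

$$D_N=\{N/4<n\le N,\ |y|\le C\sqrt N\}.$$

Chebyshev's inequality gives $\sum_{D_N}q\ge cN$ for large $N$. As $|D_N|\le CN^2$, Hölder's inequality gives

$$\sum_{r\in D_N}\mathbb E|Z(o\to r)|^s\ge\sum_{D_N}q^{s/2}\ge cN^{2-s/2}\qquad(s\ge2). \tag{S12}$$

For $p<4$, this is (S8) with $\eta=2-p/2$.

*Step 6: $4\le p\le\infty$.* Taking $s=4$ and $N=4^j$ in (S12) shows that $\sum_rq(r)^2=\infty$.

Let $f(r)=\mathbb EZ(o\to r)^4$, and reveal the variables in order of increasing layer. When $v_u$ is revealed, the conditional mean of $Z(o\to r)^2$ is a quadratic polynomial in $v_u$. Its leading coefficient is $Z(o\to u)^2q(r-u)$. Also ${\rm Var}(v^2+\alpha v)\ge4w^4/45$ for every $\alpha$. Summing the variances of the martingale increments gives

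$$f\ge q^2+\tfrac{4}{45}w^4\,f*q^2 .$$

The kernel has infinite mass, so the mass of $f$ in the first $N$ layers grows exponentially. This contradicts (S9). ∎

Part 3 of the theorem follows from the proposition and Lemma 2(c).

### E. Density of states

$\mathcal N(E)$ is also the fraction of singular values of $h$ in $[0,E]$. Call $\psi\ne0$ an *$E$-mode* if $\|h\psi\|\le E\|\psi\|$. Suppose that a fixed cube of side $\ell$ supports an $E$-mode with probability $P$. On a grid of such cubes with spacing $\ell+2$, both the modes and their images have disjoint supports. The min–max principle gives

$$\mathcal N(E)\ge P/(\ell+2)^3. \tag{S13}$$

Let $\psi$ be $Z(o\to\cdot)$ restricted to $n'\le n<n''$ and $|y|\le R$, shifted by one layer in case AI. The propagator solves the zero-energy equation, so only the cuts contribute:

$$\|h\psi\|\le C\sum_{n\in\{n'-1,\,n',\,n''-1,\,n''\}}\|Z_n\|+C\sum_{n\le n''}\|Z_n1_{|y|>R}\|. \tag{S14}$$

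#### 1. Critical point

Let $\gamma=0$, so that $p=0$. Fix $0<\epsilon<\theta/30$, and let $K$ be large. Apply Lemma 2(b) at level $K^3/c_0^2$ with exponent $\epsilon$. The site it provides lies in a layer $T\le C\ln K$.

Put $n_j=1+jT$, $x_j=X_{n_j}$ and $Y_j=x_{j+1}-x_j$, so that $x_0=0$. Let $\mathcal F_j$ be generated by the layers before $n_j$. Applying (S6) and (S5) at the maximizing site of layer $n_j$ gives

$$\mathbb P(Y_j\ge3\ln K\mid\mathcal F_j)\ge q_0:=cK^{-3\epsilon},\qquad\mathbb E[e^{-\theta Y_j}\mid\mathcal F_j]\le C_0^T.$$

The second bound implies $\mathbb E[(Y_j^-)^2\mid\mathcal F_j]\le CT^2$, where $Y^-=\max(-Y,0)$.

Call $j<k$ a *jump* if $Y_j\ge3\ln K$. Let $G$ be the number of jumps. Let $J$ be the first jump, with $J=k$ if there is none. Let $\mathcal P$ be the event that there is a *peak*: indices $i<j<l\le k$ with $x_j\ge\max(x_i,x_l)+\ln K$.

Outside $\mathcal P$, once the sequence has risen $\ln K$ above $x_J$, it can never fall by $\ln K$. By induction on the jumps, $x_k\ge x_J+2G\ln K$. Moreover,

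$$\mathbb EG\ge kq_0,\qquad\mathbb E\sum_{j<J}Y_j^-\le CT/q_0 .$$

On $\mathcal P$ we use $x_k\ge-\sum_{j<k}Y_j^-$ and Cauchy–Schwarz. Lemma 1(a) with $\gamma=0$ then gives

$$C_1\ge\mathbb Ex_k\ge2k\big(q_0-\mathbb P(\mathcal P)\big)\ln K-CT/q_0-CkT\sqrt{\mathbb P(\mathcal P)}.$$

Choosing $k=\lceil C/q_0^2\rceil$ with $C$ large yields $\mathbb P(\mathcal P)\ge cq_0^2$. With this choice $n_k\le CK^{6\epsilon}\ln K$.

By (S3) and (S5), the following hold for all $1\le n\le n_k$, except with probability $Cn_kK^{-\theta/2}+2e^{-n_k}=o(q_0^2)$:

- $X_{n-1}\le X_n+\frac12\ln K$, where $X_0=-\infty$;
- $X_n\ge-C_2n_k$;
- $\|Z_n1_{|y|>R}\|\le e^{-(C_2+1)n_k}$, with $R=C_3n_k$.

Here $C_2$ and then $C_3$ are chosen large. Given a peak, cut at $n'=n_i$ and $n''=n_l$. Then $\|\psi\|\ge e^{x_j}$, and (S14) gives

$$\|h\psi\|\le Cn_kK^{-1/2}e^{x_j}\le K^{-1/3}\|\psi\|.$$

By (S13), $\mathcal N(K^{-1/3})\ge cq_0^2/n_k^3\ge K^{-25\epsilon}$. So $E^{75\epsilon}\le\mathcal N(E)\le1$ for all small $E$. As $\epsilon$ is arbitrary, part 1 follows.

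#### 2. Insulating phases

Let $\gamma<0$. By Lemma 1(b), $a_n(s_1)$ decays exponentially for some $s_1\in(0,1)$, so $p\ge s_1>0$. Hölder's inequality, the bound $a_n(s)\le Cn^2$ for $s<p$, and (S3) extend the exponential decay to every $s<p$.

*Upper bound.* On finitely supported vectors, $Z$ is a left inverse of $h$, up to a sign and a shift of layers. Suppose that a cube $\Lambda$ supports a $j$-dimensional space of $E$-modes. Then the restriction $Z_\Lambda$ of $Z$ to a slightly larger cube has $j$ singular values of size at least $1/E$. Hence $j\le E^s\,{\rm tr}|Z_\Lambda|^s$.

Split $Z_\Lambda$ according to the displacement $r$. Each piece has singular values $|Z(u\to u+r)|$. For $s\le1$, ${\rm tr}|\cdot|^s$ is subadditive [19]. For $s>1$, use the triangle inequality for the Schatten norm. In either case the sum over $r$ converges for $s<p$, so $\mathbb E\,{\rm tr}|Z_\Lambda|^s\le C|\Lambda|$. Thus $\mathcal N(E)\le CE^s$.

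*Lower bound.* Let $s>p$, and take $r$ from Lemma 2(b). Use (S14) with $n'=1$, and with $n''$ and $R$ large multiples of $\ln K$. By the decay of $a_n(s_1)$ and (S3), $\|h\psi\|\le C$ except with probability $CK^{-s-1}$. On the other hand, $\|\psi\|\ge K$ with probability at least $cK^{-s}$. Hence $\mathcal N(C/K)\ge cK^{-s}/\ln^3K$. This proves part 2.

*Absence of a flat band.* In case TI, shifting the rows by one layer makes the box restriction of $h$ triangular, with determinant $\pm1$. In case AI the determinant is $\prod_n\det A_n$. It is affine in each $v_u$, with leading coefficient one. In both cases $\mathbb E\ln|\det|\ge-C|\Lambda|$. Since $\|h\|\le C$, it follows that $\mathcal N(E)\le C/|\ln E|$.

#### 3. Second-moment threshold

In case TI with $\lambda<1$, summing the squares of the clean recursion gives

$$|\omega|=\sigma^2\int\frac{d^2\mathbf k}{(2\pi)^2}\,\frac{1+b}{(1-b)\,[(1+b)^2-d(\mathbf k)^2]}.$$

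For transition 1 we have $b=3/5$, $\bar v=2/5$, $\kappa=6/25$, $w=2W/5$ and $\lambda=\sqrt{3/5}$. The square-lattice integral is

$$\int\frac{d^2\mathbf k}{(2\pi)^2}\,\frac1{a-2\kappa(\cos k_x+\cos k_y)}=\frac{2}{\pi a}\mathbf K(4\kappa/a).$$

Partial fractions then show that $|\omega|$ is the left side of Eq. (3).

If $|\omega|<1$, then $a_n(2)$ decays exponentially and $\gamma<0$. If $|\omega|=1$, then $\sigma^2q\le1$ by (S11), because the walk visits each site at most once. So $p\ge2$, and the proposition gives $\gamma<0$. Since $a_n(2)$ does not decay exponentially there, $p=2$.

Finally, $\mathbb E\ln|v-\alpha|\ge\ln w-1$ for all real $\alpha$. Applied along a straight chain, this gives $\gamma\ge\ln w-1$, which is positive for $W>5e/2$. Continuity of $\gamma$ gives the critical point $W_c$.
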